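\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\On}{\mathcal O_n}
\newcommand{\Jn}{\mathcal J_n}
\newcommand{\Outn}{\operatorname{Out}(F_n)}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\st}{\operatorname{st}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\rk}{\operatorname{rk}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{On the connectivity at infinity of bordified Outer space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that the jewel space of Bux, Smillie and Vogtmann is $(2n-5)$-connected at infinity, so that $\Outn$ is a virtual duality group. The ascending links are handled by one convex function and one induction. We also identify the jewel space with the Bestvina--Feighn bordification by an explicit averaging map.
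\end{abstract}

\maketitle

\section*{Introduction}

Arithmetic groups are virtual duality groups. Borel and Serre \cite{BS} proved this by enlarging the symmetric space to a manifold with corners on which the group acts cocompactly, and then applying Poincar\'e--Lefschetz duality.

For $\Outn$ this route is closed, because Outer space $\On$ is not a manifold in general. Bestvina and Feighn \cite{BF} obtained duality by building a bordification $b\On$ and using Morse theory to show that it is $(2n-5)$-connected at infinity. Bux, Smillie and Vogtmann \cite{BSV} found a copy $\Jn$ of the bordification inside $\On$ and shortened the Morse theory. These are the two proofs known to us; compare \cite{WW}. The main work in \cite{BSV} concerns the complex $\bZ(\rho)$ of ascending ideal edges of a rose $\rho$. It is placed in a two-parameter family, and the family is treated by a double induction. The base case needs an induction of its own, and the inductive step adds vertices in two sweeps, made in opposite orders.

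Here we reprove the connectivity theorem, for all $n\ge2$, from two observations. First, the ascending ideal edges which separate the ends of the \emph{lightest} petal span, up to homotopy, the complement of a convex set in a $(2n-4)$-sphere (Lemma~\ref{convex}). Second, the relevant property of the lightest petal can be phrased so that it survives both passing to a link and deleting a suitable vertex. A single induction on the number of vertices then finishes the proof (Proposition~\ref{induction}). We work directly in the spine with a real-valued norm, so the auxiliary complexes of \cite{BSV}, its case analysis of equal norms and the rigidity theorem for length functions are not needed. The one substantial result quoted is the contractibility of the spine \cite{CV}, which \cite{BSV} also assumes. The last section is independent of this argument. It gives a short proof of the other theorem of \cite{BSV}, that $\Jn$ is equivariantly homeomorphic to $b\On$.

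Much of the framework is borrowed. Norms, stars of roses, ideal edges and the use of Whitehead's star graph come from Culler and Vogtmann \cite{CV,V}, and Proposition~\ref{reduction} is the ascending form of a reduction made there. The passage from ascending links to connectivity at infinity is from \cite{BF}. The complex $\bZ(\rho)$, the device of grouping half-edges into blocks, and essentially the statement of Lemma~\ref{convex} are from \cite[Section~6]{BSV}. Our convex function is a Lov\'asz extension \cite{L}; see \cite{Bj} for the complexes that arise when it is linear. Induction by links and deletions is in the spirit of \cite{PB}. The averaging map is a toric moment map \cite[Section~4.2]{F}, and polytopes like the jewels are studied in \cite{P,Sch}; what we add there is a choice of weights compatible with forest collapses.

\section{Background: Outer space and its spine}

Fix $n\ge2$. A \emph{marked graph} is a finite connected graph $G$, with no separating edges and all valences at least three, together with an identification of $\pi_1G$ with $F_n$ up to conjugacy. It has at most $3n-3$ edges. Isomorphic marked graphs are identified. Write $G'\le G$ if $G'$ is obtained by collapsing a forest in $G$. The minimal elements of this poset are the \emph{roses}, and its geometric realization is the \emph{spine} $K_n$. The spine is locally finite of dimension $2n-3$, the action of $\Outn$ on it is proper and cocompact, and it is contractible \cite{CV}.

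For a set $A$ of edges, let $\sigma(A)$ be the simplex of non-negative length functions on $A$ with total length one. Let $\bar\sigma(G)\subset\sigma(G)$ consist of those whose zero set is a forest. Gluing the $\bar\sigma(G)$ along forest collapses gives (reduced) Outer space $\On$. The spine embeds in $\On$, with $G$ at the barycenter of $\sigma(G)$, and there is an equivariant retraction $r\colon\On\to K_n$ which carries each $\bar\sigma(G)$ into itself \cite{CV}.

A non-compact locally finite complex $X$ is \emph{$k$-connected at infinity} if each compact set $C$ lies in a compact set $D$ such that every map $S^j\to X-D$ with $0\le j\le k$ is null-homotopic in $X-C$. This is an invariant of proper homotopy type.

As usual, $(-1)$-connected means non-empty, and every complex is $(-2)$-connected. We use three standard facts.
\begin{itemize}
\item[(T1)] If $X$ is the union of subcomplexes $X'$ and $C$, where $C$ is contractible and $C\cap X'$ is $(d-1)$-connected, then $\pi_jX'\to\pi_jX$ is bijective for $j<d$ and surjective for $j=d$.
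\item[(T2)] The join of a $p$-connected and a $q$-connected complex is $(p+q+2)$-connected.
\item[(T3)] If $f$ is an order-preserving self-map of a poset with $f(x)\le x$ for all $x$, then the poset is homotopy equivalent to the image of $f$ \cite{Q}.
\end{itemize}

\section{Jewels and the main theorem}\label{sec:jewels}

We identify a subgraph $S$ of $G$ with its set of edges, and write $\rk S$ for its first Betti number and $x(S)=\sum_{e\in S}x_e$ for its length. A \emph{core} subgraph is a non-empty subgraph each of whose edges lies on an embedded circle in it. Fix constants $0=c_0<c_1<\dots<c_n=1$ with $c_{k+1}>2c_k$ and $c_{n-1}<1/(3n-3)$. The \emph{jewel} of $G$ is the polytope
\[
J(G)=\{x\in\sigma(G): x(S)\ge c_{\rk S}\text{ for all } S\subseteq G\}\subset\bar\sigma(G).
\]
A subgraph of positive rank contains a core subgraph of the same rank, so the inequalities for core subgraphs imply the others, and this is the jewel of \cite{BSV}. If $G'=G/\Phi$ for a forest $\Phi$, then $\rk_GS\le\rk_G(S\cup\Phi)=\rk_{G'}(S-\Phi)$, so $J(G')$ is the face $J(G)\cap\sigma(G')$ of $J(G)$. The \emph{jewel space} $\Jn\subset\On$ is the union of the jewels.

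\begin{theorem}[\cite{BF}, {\cite[Theorem~3.1]{BSV}}]\label{main}
For every $n\ge2$, both $\Jn$ and $K_n$ are $(2n-5)$-connected at infinity.
\end{theorem}

By the next lemma it is enough to treat $K_n$.

\begin{lemma}\label{retract}
There are equivariant deformation retractions of $\On$ onto $\Jn$ and of $\Jn$ onto $K_n$, and the second is proper.
\end{lemma}

\begin{proof}
The inequalities with $\rk S\in\{0,n\}$ hold on all of $\sigma(G)$. The others hold strictly on $K_n\cap\bar\sigma(G)$, where every circle has length at least $1/(3n-3)$. So the straight-line homotopy from the identity to $r$ preserves each $J(G)$. The jewels are compact and form a locally finite family, so this homotopy is proper on $\Jn$. To retract $\On$ onto $\Jn$, stop each point when it first reaches $\Jn$. The stopping time is continuous because the inequalities with $0<\rk S<n$ are strict at $r(x)$.
\end{proof}

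\section{A real-valued Morse function and ascending links}

\subsection{The Morse function}

Fix a basis $x_1,\dots,x_n$ of $F_n$, and list the non-trivial conjugacy classes $w_1,w_2,\dots$ in order of non-decreasing length, so that $w_i$ has length at most $i$. In a marked graph, $w_i$ is represented by a unique \emph{tight} (immersed) loop. Let $m_i(e)$ be the number of times this loop crosses the edge $e$; it grows at most linearly in $i$. For $0<t<1$ define the \emph{weight} of an edge and the \emph{norm} of a rose by
\[
|e|=\sum_{i\ge1}m_i(e)\,t^i,\qquad \|\rho\|=\sum_{e\in\rho}|e|.
\]
A forest collapse takes tight loops to tight loops, so it preserves the weights of the surviving edges.

\begin{lemma}\label{generic}
The number $t$ can be chosen so that
\begin{enumerate}
\item distinct edges of any one marked graph have distinct weights;
\item for each $N$, only finitely many roses have norm at most $N$.
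\end{enumerate}
\end{lemma}

\begin{proof}
(1) Given edges $e\ne e'$ of $G$, some tight loop crosses just one of them. If $e$ is a loop, take $e$. Otherwise all valences in $G-e$ are at least two, so $e'$ lies on a tight loop in $G-e$. Thus $|e|-|e'|$ is a non-zero power series in $t$, and it has countably many zeros in $(0,1)$. There are countably many marked graphs, so some $t$ avoids all these zeros.

(2) This standard argument works for any $t$. If $\|\rho\|\le N$, the translation lengths $\ell$ of all $x_i$ and $x_ix_j$ in the universal cover of $\rho$ are at most an integer $M=M(N,t)$. If the axes of $x_i$ and $x_j$ are at distance $d>0$, then $\ell(x_ix_j)=\ell(x_i)+\ell(x_j)+2d$. So the $M$-neighborhoods of the axes of the $x_i$ meet pairwise, and being subtrees they share a vertex. Each $x_i$ moves that vertex by at most $3M$. The marking is therefore given by $n$ words of length at most $3M$ in the petals.
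\end{proof}

\subsection{Ascending links}

Fix such a $t$, and list the roses $\rho_0,\rho_1,\dots$ in order of non-decreasing norm, breaking ties arbitrarily. The star $\st(\rho)\subset K_n$ is the finite cone spanned by the graphs $G\ge\rho$. Put
\[
K_{\ge i}=\bigcup_{j\ge i}\st(\rho_j),\qquad \lk^+(\rho_i)=\st(\rho_i)\cap K_{\ge i+1}.
\]
These are full subcomplexes of $K_n$. The following is proved in Section~\ref{sec:proof}.

\begin{theorem}\label{link}
Each ascending link $\lk^+(\rho)$ is $(2n-5)$-connected.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
The complex $K_{\ge0}=K_n$ is contractible, and $K_{\ge i}=K_{\ge i+1}\cup\st(\rho_i)$. By Theorem~\ref{link} and (T1), every $K_{\ge i}$ is $(2n-5)$-connected. A compact set $C$ meets only finitely many stars, so it misses some $K_{\ge i}$. Take $D=\bigcup_{j<i}\st(\rho_j)$. Then $K_n-D\subseteq K_{\ge i}\subseteq K_n-C$, which proves the theorem for $K_n$. Lemma~\ref{retract} transfers it to $\Jn$.
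\end{proof}

\begin{corollary}
$\Outn$ is a virtual duality group of dimension $2n-3$.
\end{corollary}

\begin{proof}
A torsion-free subgroup of finite index acts freely and cocompactly on $K_n$. By \cite{BE}, it is a duality group of dimension $2n-3$ if $H^*_c(K_n;\Z)=\varinjlim H^*(K_n,K_{\ge i})$ is torsion-free and concentrated in that degree. Since $\lk^+(\rho_i)$ is finite, $(2n-5)$-connected and of dimension at most $2n-4$, the group $H^*(K_{\ge i},K_{\ge i+1})=\tilde H^{*-1}(\lk^+(\rho_i))$ is free abelian and concentrated in degree $2n-3$. The exact sequences of triples show that $H^*_c(K_n;\Z)$ is the direct sum of these groups.
\end{proof}

In particular the dualizing module is free abelian, as was anticipated in \cite{WW}.

\section{Ideal edges and their weights}

A \emph{split} of a finite set $E$ is a partition into two non-empty \emph{sides}. It is \emph{trivial} if one side is a singleton. Two splits are \emph{compatible} if some side of the first misses some side of the second. Given numbers $y\cdot z=z\cdot y\ge0$ for distinct $y,z\in E$, the \emph{weight} of the split $\alpha$ with sides $A$ and $A^c$ is
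\[
|\alpha|=\sum_{y\in A,\ z\in A^c}y\cdot z.
\]

Now let $E$ be the set of the $2n$ ends of the petals of a rose $\rho$. An \emph{ideal edge} is a non-trivial split of $E$ which separates the two ends of some petal. If $\rho=G/T$ for a maximal tree $T$, then $E$ is attached to $T$, and each edge of $T$ splits $E$. This identifies the poset of graphs $G>\rho$ with the poset of non-empty sets of pairwise compatible ideal edges; see \cite{CV} or \cite[Section~8]{V}.

Each time a tight loop passes through the vertex of $\rho$, it uses two distinct ends $y,z\in E$. Let $y\cdot z$ be the sum over $i$ of $t^i$ times the number of passages of $w_i$ that use $\{y,z\}$. The tight loop in $G$ is obtained by inserting, at each passage, the arc in $T$ between $y$ and $z$. Hence an edge of $T$ has the same weight as its split. Likewise, the trivial split at either end of a petal $e$ has weight $|e|$.

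\begin{definition}
Let $\cZ(\rho)$ be the set of splits $\alpha$ of $E$ which separate the ends of some petal $e$ with $|\alpha|\ge|e|$. It contains all trivial splits. Its non-trivial members are the \emph{ascending} ideal edges, and $\bZ(\rho)$ is the complex whose simplices are the pairwise compatible sets of these.
\end{definition}

\begin{proposition}\label{reduction}
$\lk^+(\rho)$ is homotopy equivalent to $\bZ(\rho)$.
\end{proposition}

\begin{proof}
Let $\rho=G/T$. We claim that $G\in\lk^+(\rho)$ if and only if some edge of $T$ is ascending. For any maximal tree $T'$, the norm of $G/T'$ is the total weight of $G$ minus that of $T'$.

Suppose $\alpha\in T$ is ascending on account of the petal $e$. Then $|\alpha|>|e|$ by Lemma~\ref{generic}(1), so $T-\alpha+e$ is a lighter maximal tree, and $G$ collapses to a rose of norm greater than $\|\rho\|$.

Suppose no edge of $T$ is ascending, and let $T'$ be a maximal tree of least weight. If $T'$ had an edge $e\notin T$, the arc in $T$ between the ends of $e$ would contain an edge $\alpha$ joining the two components of $T'-e$. Then $|\alpha|<|e|$, and $T'-e+\alpha$ would be lighter than $T'$. So $T$ is the only maximal tree of least weight, and all other roses below $G$ have norm less than $\|\rho\|$.

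This proves the claim. Now apply (T3) to the map that discards the non-ascending edges of $T$. Its image is the poset of simplices of $\bZ(\rho)$.
\end{proof}

\section{Proof of Theorem~\ref{link}}\label{sec:proof}

Let $E$ be any finite set with $\#E\ge3$, equipped with numbers $y\cdot z\ge0$. Let $\cZ$ be a set of splits of $E$ which contains the trivial ones, and let $\bZ$ be the complex of pairwise compatible sets of non-trivial members of $\cZ$.

\begin{definition}
A \emph{pivot} for $\cZ$ is a triple $(a,b,\lambda)$, with $a\ne b$ in $E$ and $\lambda\in\R$, such that a split separating $a$ from $b$ belongs to $\cZ$ if and only if its weight is at least $\lambda$.
\end{definition}

In particular, the trivial splits at $a$ and $b$ have weights $|a|\ge\lambda$ and $|b|\ge\lambda$.

\subsection{Convexity}

\begin{lemma}\label{convex}
Suppose $\#E\ge4$ and $(a,b,\lambda)$ is a pivot. Then the vertices of $\bZ$ that separate $a$ from $b$ span either a sphere of dimension $\#E-4$ or a contractible complex.
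\end{lemma}

\begin{proof}
Put $Y=E-\{a,b\}$ and $W=\R^Y/\R(1,\dots,1)$. The non-trivial splits separating $a$ from $b$ are the splits $\alpha_P$ with a side $\{a\}\cup P$, where $\emptyset\ne P\subsetneq Y$. Two of them are compatible exactly when the sets $P$ are nested. Let $\mathbf S$ be the complex of chains of such sets. Each non-zero $x\in W$ is uniquely a positive combination of the indicator vectors $1_P$ of a chain, namely the chain of its superlevel sets. So $W-\{0\}\cong\mathbf S\times(0,\infty)$, and radial projection identifies $\mathbf S$ with the unit sphere of $W$, which has dimension $\#E-4$.

For $x\in\R^Y$ set $x_a=\max_{y\in Y}x_y$ and $x_b=\min_{y\in Y}x_y$, and define
\[
\varphi(x)=\sum_{\{y,z\}\subset E}(y\cdot z)\,|x_y-x_z|\;-\;\lambda(x_a-x_b).
\]
This function descends to $W$ and is linear on the cone over each simplex of $\mathbf S$, and $\varphi(1_P)=|\alpha_P|-\lambda$. The complex in the lemma is thus the subcomplex $\mathbf S^+$ spanned by the vertices where $\varphi\ge0$. It is homotopy equivalent to
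\[
N=\{x\in W-\{0\}:\varphi(x)\ge0\}.
\]
Indeed, each $x\in N$ has a positive coefficient at some vertex of $\mathbf S^+$, and shrinking the coefficients at vertices outside $\mathbf S^+$ to zero does not decrease $\varphi$. This deforms $N$ onto $\mathbf S^+\times(0,\infty)$.

Collecting the terms in $x_a$ and $x_b$ gives
\[
\varphi(x)=\sum_{\{y,z\}\subset Y}(y\cdot z)\,|x_y-x_z|+\sum_{y\in Y}(b\cdot y-a\cdot y)\,x_y+(|a|-\lambda)\,x_a+(|b|-\lambda)(-x_b).
\]
Every term is convex on $\R^Y$, because $|a|,|b|\ge\lambda$. Being also positively homogeneous, $\varphi$ is subadditive. If $\varphi\ge0$ everywhere, then $\mathbf S^+=\mathbf S$. Otherwise choose $u$ with $\varphi(u)<0$. For $x\in N$ and $0<s\le1$,
\[
\varphi\bigl((1-s)x-su\bigr)\ge(1-s)\varphi(x)-s\varphi(u)>0.
\]
Also $\varphi(-u)\ge-\varphi(u)>0$. So $N$ contains $-u$ and is star-shaped about it.
\end{proof}

\subsection{Links and deletions}

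Call a subset of $E$ \emph{good} if it is a side of a member of $\cZ$. A \emph{good partition} is a partition $V$ of $E$ into at least three good blocks. For blocks $X,X'$ put $X\cdot X'=\sum_{y\in X,\,z\in X'}y\cdot z$. A split of $V$ can then be regarded as a split of $E$, with no change in weights or compatibility. Let $\cZ_V$ be the set of splits of $V$ that lie in $\cZ$. It contains the trivial splits of $V$, and we write $\bZ_V$ for its complex.

\begin{definition}
The set $\cZ$ is \emph{admissible} if $\cZ_V$ has a pivot for every good partition $V$.
\end{definition}

The partition into singletons is good, so an admissible set has a pivot. A good partition of $V$ is a good partition of $E$, so admissibility passes from $\cZ$ to each $\cZ_V$.

\begin{proposition}\label{induction}
If $\cZ$ is admissible, then $\bZ$ is $(\#E-5)$-connected.
\end{proposition}

\begin{proof}
We use induction on the number of vertices of $\bZ$, for all $E$ at once. There is nothing to prove if $\#E=3$, so let $\#E\ge4$ and choose a pivot $(a,b,\lambda)$. If every vertex of $\bZ$ separates $a$ from $b$, Lemma~\ref{convex} applies. Otherwise choose a good set $A\subseteq E-\{a,b\}$ with at least two elements, maximal under inclusion. Let $\alpha$ be the vertex with sides $A$ and $A^c$.

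\emph{The deletion.} We claim that $\cZ'=\cZ-\{\alpha\}$ is admissible. Let $V$ be a partition which is good for $\cZ'$, and hence for $\cZ$. If $a$ and $b$ lie in different blocks $X$ and $X'$, then $(X,X',\lambda)$ is a pivot for $\cZ'_V$, since $\alpha$ does not separate $a$ from $b$. Suppose they lie in one block $X$. If $\alpha$ were a split of $V$, then $A\subseteq X^c$, so $A=X^c$ by maximality, and $X$ would not be good for $\cZ'$. Hence $\cZ'_V=\cZ_V$, which has a pivot. This proves the claim. By induction, the complex $\bZ'$ of $\cZ'$ is $(\#E-5)$-connected.

\emph{The link.} Let $V$ consist of $A^c$ and the singletons of $A$, and let $V'$ consist of $A$ and the singletons of $A^c$. These partitions are good for $\cZ$, and $\#V+\#V'=\#E+2$. A vertex is adjacent to $\alpha$ exactly when it has a side properly contained in $A$ or in $A^c$, so the link of $\alpha$ is $\bZ_V*\bZ_{V'}$. Both factors have fewer vertices than $\bZ$. By induction and (T2) the link is $(\#E-6)$-connected, since $(\#V-5)+(\#V'-5)+2=\#E-6$.

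Finally, $\bZ$ is obtained from $\bZ'$ by coning off this link, so (T1) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{link}]
Since $\#E=2n$, Propositions~\ref{reduction} and~\ref{induction} leave only the admissibility of $\cZ(\rho)$ to be checked. Let $V$ be a good partition. Its blocks are good, so some petal has its ends in different blocks. Let $e$ be the lightest such petal, with ends in $X$ and $X'$, and let $\alpha$ be a split of $V$ separating $X$ from $X'$. Then $e$ is the lightest petal whose ends $\alpha$ separates, so $\alpha\in\cZ(\rho)$ if and only if $|\alpha|\ge|e|$. Thus $(X,X',|e|)$ is a pivot.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\begin{remark}
Every maximal simplex of $\bZ(\rho)$ has dimension $2n-4$. Otherwise its graph has a vertex of valence at least four, whose branches form a good partition $V$ with $\bZ_V\neq\emptyset$, and the simplex can be enlarged. The argument also covers the lexicographic weights of \cite{BSV}, since for a fixed rose a suitable positive combination of finitely many coordinates reproduces the finitely many comparisons involved. So we recover \cite[Theorem~6.7]{BSV} as well.
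\end{remark}

\section{Comparison with the Bestvina--Feighn bordification}

We use the description of $b\On$ in \cite[Section~7]{BSV}. A positive length function $\ell$ on $G$ gives a point $\iota(\ell)=(\ell|_A/\ell(A))_A$ of $\prod_A\sigma(A)$, where $A$ runs over the core subgraphs of $G$. The cell $\Sigma(G)$ is the closure of the set of these points; we write its elements as $y=(y^A)$. A forest collapse $G'=G/\Phi$ gives an inclusion $\Sigma(G')\to\Sigma(G)$, $y\mapsto(y^{A-\Phi})_A$. Gluing the cells along these inclusions yields $b\On$.

\begin{theorem}[\cite{BSV}]\label{homeo}
There is an equivariant homeomorphism $b\On\to\Jn$. Consequently $b\On$ is $(2n-5)$-connected at infinity.
\end{theorem}

\subsection{Choice of constants}

\begin{lemma}
Up to equivariant homeomorphism, $\Jn$ does not depend on the constants $c_k$.
\end{lemma}

\begin{proof}
Put $h(S)=c_{\rk S}$. The differences $c_k-c_{k-1}$ are positive and strictly increasing, and an edge which closes a circle when added to $S$ also does so when added to a larger subgraph. Hence $h(S+e)-h(S)$ is non-decreasing in $S\subseteq G-e$; that is, $h$ is supermodular. For such $h$, Edmonds' greedy theorem \cite{E} says the following. If the edges are numbered so that $u_1>u_2>\cdots$, then $\sum u_ix_i$ has a unique minimum on $\{x: x(G)=h(G),\ x(S)\ge h(S)\text{ for all }S\}=J(G)$, at the point
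\[
x_i=h(\{1,\dots,i\})-h(\{1,\dots,i-1\}).
\]
This point gives length $c_k-c_{k-1}$ to the $k$th edge that closes a circle, and length zero to the other edges. So the vertices of $J(G)$ are labelled by the roses below $G$ with ordered petals, and the normal cone at the vertex with a given label does not depend on the constants. The labels therefore identify the face lattices for any two choices of constants, compatibly with forest collapses and with the action. Extend linearly over barycentric subdivisions.
\end{proof}

We may therefore fix a prime $q>3n-3$ and take $c_k=(q^k-1)/(q^n-1)$. These constants satisfy the conditions of Section~\ref{sec:jewels}.

\subsection{The averaging map}

The support $A(z)$ of a non-zero cycle $z\in H_1(G;\F_q)$ is a core subgraph. Every core subgraph $A$ arises in this way: the cycles vanishing on a given edge of $A$ form a hyperplane in $H_1(A;\F_q)$, and fewer than $q$ hyperplanes cannot cover that space. Regarding each $\sigma(A)$ as a face of $\sigma(G)$, define
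\[
\mu_G\colon\Sigma(G)\to\sigma(G),\qquad \mu_G(y)=\frac1{q^n-1}\sum_{z\ne0}y^{A(z)}.
\]
The proportion of non-zero cycles supported in $S$ is exactly $c_{\rk S}$, so $\mu_G$ takes values in $J(G)$.

\begin{proposition}\label{moment}
The map $\mu_G\colon\Sigma(G)\to J(G)$ is a homeomorphism.
\end{proposition}

\begin{proof}
Since $\Sigma(G)$ is compact, it suffices to prove that $\mu_G$ is bijective.

Suppose $\mu_G(y)=\mu_G(\tilde y)$, where $y=\lim\iota(\ell^\nu)$ and $\tilde y=\lim\iota(\tilde\ell^\nu)$. Pass to a subsequence and number the edges so that $\ell^\nu_1/\tilde\ell^\nu_1\ge\ell^\nu_2/\tilde\ell^\nu_2\ge\cdots$ for all $\nu$. Let $S$ be an initial segment of the edges and $A$ a core subgraph. Summing $\ell^\nu_i\tilde\ell^\nu_j\ge\tilde\ell^\nu_i\ell^\nu_j$ over $i\in A\cap S$ and $j\in A-S$ gives
\[
\ell^\nu(A\cap S)/\ell^\nu(A)\ \ge\ \tilde\ell^\nu(A\cap S)/\tilde\ell^\nu(A),
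\]
so $y^A(S)\ge\tilde y^A(S)$. The averages of the two sides agree and every $A$ occurs in the average, so equality holds for all $A$ and all initial segments $S$. Hence $y=\tilde y$.

For surjectivity, consider the points $x\in J(G)$ with $x(S)>c_{\rk S}$ for all non-empty proper $S$. Each $\mu_G(\iota(\ell))$ is such a point, because $G$ itself is a support. By convexity they are dense in $J(G)$, so it suffices to show that each of them lies in the image. Given $x$, let $\delta>0$ be the least of the differences $x(S)-c_{\rk S}$. For a real function $u$ on the edges put
\[
\Psi(u)=\frac1{q^n-1}\sum_{z\ne0}\log\sum_{i\in A(z)}\exp(u_i)\;-\;\sum_ix_iu_i.
\]
Adding a constant to $u$ does not change $\Psi$. With $S_s=\{i:u_i\le s\}$ we have
\[
\Psi(u)\ge\frac1{q^n-1}\sum_{z\ne0}\max_{A(z)}u-\sum_ix_iu_i
=\int_{\min u}^{\max u}\bigl(x(S_s)-c_{\rk S_s}\bigr)\,ds\ge\delta\,(\max u-\min u).
\]
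So $\Psi$ attains a minimum, and there its gradient $\mu_G(\iota(\exp u))-x$ vanishes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{homeo}]
A forest collapse $G\to G'=G/\Phi$ induces an isomorphism $z\mapsto z'$ on $H_1(\,\cdot\,;\F_q)$ with $A(z')=A(z)-\Phi$. Hence $\mu_G$ restricts to $\mu_{G'}$ on $\Sigma(G')$, and the homeomorphisms of Proposition~\ref{moment} glue to a homeomorphism $b\On\to\Jn$. It is equivariant because $\mu_G$ does not involve the marking. The last assertion follows from Theorem~\ref{main}.
\end{proof}

\end{document}
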